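\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isomorphism Rigidity of Random Substitutions}
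\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the measure-theoretic isomorphism problem for primitive compatible random substitutions whose inflation factor is not Pisot and has no conjugate on the unit circle.
The inflation factor is an isomorphism invariant up to rational powers, and none of these systems is Bernoulli.
In the irreducible case, every measurable factor map preserves the large-scale shape of the height function.
These statements survive multiplication by an arbitrary Bernoulli shift, and they need no recognisability.
For infinitely many substitution matrices on every alphabet of at least two letters, we deduce a complete classification: two such systems are isomorphic only if their frequency measures are equal.
In particular, varying one probability in a two-letter rule gives a continuum of non-isomorphic Kolmogorov automorphisms.
\end{abstract}

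\maketitle

\section{Introduction}
Ergodic theory ranks disordered systems on a scale that runs from mixing, through the Kolmogorov (K) property, to the Bernoulli property.
At the Bernoulli end, Ornstein's theorem \cite{O:iso} says that a system retains nothing of its construction except its entropy.
One step earlier, the picture is very different.
Ornstein \cite{O:K} built a K-automorphism that is not Bernoulli, and Ornstein and Shields \cite{OS} built uncountably many of equal entropy.
Examples that were not designed for the purpose have been harder to analyse.
The best known are random walks in random scenery, which were shown to be non-Bernoulli by Kalikow \cite{Kalikow} and were distinguished from one another much later by Austin \cite{Austin}.
In this work, we show that random substitutions provide a large class of positive entropy systems whose isomorphisms are severely constrained.

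Random substitutions were proposed by Godr\`eche and Luck \cite{GL} as models of quasicrystals with local disorder.
Following the work of Rust and Spindeler \cite{RS} on their subshifts, there is now a theory of their frequency measures \cite{GS}, entropy \cite{GMRS:entropy}, measures of maximal entropy \cite{GM} and Rauzy fractals \cite{GMRS:rauzy}.
Miro, Rust, Sadun and Tadeo \cite{MRST}, building on Kenyon, Sadun and Solomyak \cite{KSS}, showed that two-letter random substitutions with a second eigenvalue outside the unit circle are topologically mixing under a coprimality condition.
Such a system is generated by independent choices and typically has positive entropy, so one might expect it to be Bernoulli.
We prove that, when the eigenvalues are irrational, it never is.
On the contrary, the inflation hierarchy is visible in the abstract measure-preserving system, and often so are the probabilities.
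We are not aware of earlier published results on the isomorphism problem for these systems, beyond what follows from entropy and spectrum.

For deterministic substitutions, which are never measure-theoretically mixing \cite{DK}, results of this type go back to Cobham.
Durand \cite{Durand} proved that the inflation factor is a topological invariant up to rational powers, and Byszewski and Konieczny \cite{BK} proved a version of Cobham's theorem that tolerates errors of density zero.
The self-affine limits of height functions are also classical in the deterministic setting \cite{DT,DKT}.
Our general plan, which is to promote agreement at one scale to agreement at all scales, is familiar from the work of Ornstein \cite{O:K} and Ratner \cite{Ratner}.
There are two obstacles to carrying it out here.
A sequence need not determine its decomposition into super-words, and two decompositions that fall out of alignment at one level may realign at a lower one.

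In Section \ref{SEC:definitions}, we give the definitions and state our results.
In Section \ref{SEC:recognisability}, we show that a statistical form of recognisability holds automatically.
In Section \ref{SEC:hamming}, we use a branching argument to control realignment, and prove a rigidity theorem for the Hamming metric.
In Section \ref{SEC:factors}, we apply this theorem to measurable factor maps.
Finally, Section \ref{SEC:examples} contains the classification and explicit examples.

\section{Definitions and main results}\label{SEC:definitions}

\subsection{Random substitutions and their height functions}
Let $\A$ be a finite alphabet, let $\sigma$ be the shift on $\A^\Z$, and let $\Phi(w)\in\Z^\A$ be the column vector that counts the letters of a word $w$.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each letter $a$ a finite set $\vartheta(a)$ of non-empty words, together with a strictly positive probability vector on that set.
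It acts on a word by replacing its letters independently.
The possible values of $\vartheta^n(a)$ are the \emph{super-words} of degree $n$, their subwords are \emph{legal}, and $X_\vartheta\subset\A^\Z$ is the set of sequences with only legal subwords.

We call $\vartheta$ \emph{compatible} if $\Phi$ is constant on each $\vartheta(a)$.
These constant values are the columns of the \emph{substitution matrix} $M$.
We call $\vartheta$ \emph{primitive} if $M$ is primitive, and \emph{irreducible} if the characteristic polynomial of $M$ is irreducible over $\Q$.
\end{definition}

Throughout, all random substitutions are primitive and compatible, with Perron--Frobenius eigenvalue (or \emph{inflation factor}) $\lambda>1$.
Deterministic substitutions are allowed.
Since $\lambda$ strictly dominates its other conjugates, $\Q(\lambda^k)=\Q(\lambda)$ for every $k\ge1$.
Let $r$ and $\ell$ be the right and left Perron--Frobenius eigenvectors, normalised by $\sum_a r_a=1$ and $\ell r=1$.
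We put $\ell(w)\coloneqq\ell\Phi(w)\in\Q(\lambda)$.
The lengths $L_n(a)\coloneqq|\vartheta^n(a)|$ satisfy $\lambda^{-n}L_n(a)\to\ell_a$.

By a theorem of Gohlke and Spindeler \cite{GS}, there is an ergodic measure $\mu=\mu_\vartheta$ on $X_\vartheta$, the \emph{frequency measure}, such that the frequency of each word $w$ in $\vartheta^n(a)$ converges almost surely to the measure $\mu[w]$ of its cylinder.
From now on, $X_\vartheta$ denotes the system $(X_\vartheta,\mu_\vartheta,\sigma)$, and factor maps and isomorphisms are measure-theoretic.

\begin{definition}
We say that $\vartheta$ is \emph{hyperbolic non-Pisot} if no algebraic conjugate of $\lambda$ lies on the unit circle, and some conjugate other than $\lambda$ lies outside it.
For an embedding $\tau\colon\Q(\lambda)\to\mathbb C$ with $1<|\tau\lambda|<\lambda$, the \emph{height function} of $x\in X_\vartheta$ and its exponent are
\[
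h_\tau(x,t)\coloneqq\tau\big(\ell(x_{[0,t)})\big),\qquad \alpha_\tau\coloneqq\frac{\log|\tau\lambda|}{\log\lambda}.
\]
\end{definition}

For large $N$, the maximum of $|h_\tau(x,t)|$ over $0\le t\le N$ is comparable to $N^{\alpha_\tau}$.
On two letters, $\vartheta$ is hyperbolic non-Pisot precisely when $\lambda$ is irrational and the second eigenvalue satisfies $|\lambda_2|>1$.
The height function is then a multiple of the discrepancy $|x_{[0,t)}|_a-tr_a$.

\subsection{Isomorphisms of random substitution systems}
The following topological result serves as a point of comparison. We do not use it in the proofs.

\begin{theorem}[\!\!{\cite[Thm.\ 8]{Durand}}]\label{thm:durand}
If the subshifts of two primitive deterministic substitutions have a common non-periodic subshift as a topological factor, then their inflation factors are multiplicatively dependent.
\end{theorem}

Our main theorem concerns maps that are merely measurable, between systems that may have positive entropy.
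Primed symbols refer to a second random substitution $\vartheta'$.
The letter $B$ denotes an arbitrary Bernoulli shift, which may be trivial or have infinite entropy.

\begin{theorem}\label{thm:main}
Let $\vartheta$ be hyperbolic non-Pisot, let $\vartheta'$ be any primitive compatible random substitution, and let $\varphi\colon X_{\vartheta'}\times B\to X_\vartheta$ be a factor map.
\begin{enumerate}[(a),leftmargin=25pt]
\item There are positive integers $i,j$ with $\lambda^i=(\lambda')^j$. In particular, $\Q(\lambda)=\Q(\lambda')$.
\item If $\vartheta'$ is irreducible, then for each embedding $\tau$ with $1<|\tau\lambda|<\lambda$,
\[
N^{-\alpha_\tau}\max_{0\le t\le N}\big|h_\tau(\varphi(y,b),t)-h'_\tau(y,t)\big|\longrightarrow0
\]
in probability as $N\to\infty$.
\end{enumerate}
\end{theorem}

Taking $\vartheta'$ to be the one-letter rule $a\mapsto aa$ in part (a) gives the following.

\begin{corollary}\label{cor:not-bernoulli}
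If $\vartheta$ is hyperbolic non-Pisot, then $X_\vartheta$ is not isomorphic to a Bernoulli shift, nor to a factor of one.
\end{corollary}

For suitable matrices, part (b) solves the isomorphism problem outright.

\begin{theorem}\label{thm:classification}
Let $M_0$ be a primitive integer matrix of size at least two, with irreducible characteristic polynomial and largest column sum $s$.
Let $k\ge10s$ be an integer, and let $\vartheta$ and $\vartheta'$ both have substitution matrix $M_0+k\,\mathrm{Id}$.
The following are equivalent:
\begin{enumerate}[(a),leftmargin=25pt]
\item $X_\vartheta$ is a factor of $X_{\vartheta'}\times B$ for some Bernoulli shift $B$;
\item $X_\vartheta$ and $X_{\vartheta'}$ are isomorphic;
\item $\mu_\vartheta=\mu_{\vartheta'}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:family}
For $0<p<1$, let $T_p$ be the system defined by
\[
a\mapsto\begin{cases}a^{10}ba^{11}&\text{with probability }p,\\ a^{11}ba^{10}&\text{with probability }1-p,\end{cases}
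\qquad b\mapsto b^{10}ab^{10}.
\]
Each $T_p$ is a K-automorphism and is not Bernoulli.
If $p\neq p'$, then $T_p$ is not a factor of $T_{p'}\times B$ for any Bernoulli shift $B$.
Moreover, $T_p$ is isomorphic to its inverse if and only if $p=1/2$.
\end{corollary}

All of these results rest on a statement about finite words.
It says that when two typical words nearly agree, the differences in their letter counts cannot accumulate.

\begin{theorem}\label{thm:hamming}
Let $\vartheta$ be hyperbolic non-Pisot and let $\eta>0$.
There is an $\eps>0$ such that, for all large $N$, there is a set $\mathcal W_N$ of words of length $N$ with $\mu(\mathcal W_N)>1-\eta$ and the following property.
If $u,v\in\mathcal W_N$ differ in at most $\eps N$ places, then $\ell(u_{[0,t)})-\ell(v_{[0,t)})$ takes one and the same value for at least $(1-\eta)N$ integers $t\in[0,N)$.
\end{theorem}

\begin{remark}
Our methods do not cover inflation factors that are Pisot (including integers) or that have a conjugate on the unit circle.
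Outside the setting of Theorem \ref{thm:classification}, we do not claim that the invariants in Theorem \ref{thm:main} are complete.
\end{remark}

\section{Statistical recognisability}\label{SEC:recognisability}

\subsection{Hierarchies}
In this subsection, $\vartheta$ need not be hyperbolic non-Pisot.
Intervals are intervals of integers, and $C$ denotes a constant that may change from line to line.

A \emph{hierarchy} $\bx$ is a sequence of partitions of $\Z$ into labelled intervals, called \emph{$n$-tiles} for $n\ge0$.
We require that the $0$-tiles are single sites, that each $(n+1)$-tile labelled $a$ is a union of $n$-tiles spelling a word of $\vartheta(a)$, and that the tiles containing the origin exhaust $\Z$.
The labels of the $0$-tiles form a sequence $x\in X_\vartheta$.
The \emph{filling} of a tile is the arrangement of lower tiles inside it.

We define a measure $\hat\mu$ on the space $\hat X_\vartheta$ of hierarchies as follows.
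The $n$-tile at the origin has label $a$ with probability $\lambda^{-n}r_aL_n(a)$.
Given the label, the origin is uniformly placed in the tile, and the filling is generated independently by applying $\vartheta$ to $a$ a total of $n$ times.
These prescriptions are consistent because $Mr=\lambda r$.
The origin is unlikely to be near an end of a large tile, so $\hat\mu$ is well defined and shift-invariant, and $x$ has law $\mu$.

Let $\F_n$ be the $\sigma$-algebra generated by the labelled tiles of level at least $n$.
Given $\F_n$, the fillings of the $n$-tiles are independent, and the law of each depends only on its label.
We call a function \emph{$n$-local} if it depends only on the label, position and filling of the $n$-tile at the origin.
These classes increase with $n$, and their union is dense in $L^2(\hat\mu)$.

By the prefix-suffix decomposition (see \cite{DT} and \cite[Sec.\ 4]{MRST}), a legal word of length at most $\lambda^n$ is a concatenation of super-words of degree at most $n+C$, with at most $C$ of each degree.
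Hence there is a $\delta_0>0$ such that every legal word satisfies
\begin{equation}\label{eq:deviation}
\big|\Phi(w)-|w|r\big|\le C|w|^{1-\delta_0}.
\end{equation}

\begin{lemma}\label{lem:lln}
For each $\eps>0$ there is a $c>0$ such that, for every $n$, every $n$-local function $G$ with $|G|\le1$ and every interval $I$,
\[
\hat\mu\bigg(\Big|\frac1{|I|}\sum_{t\in I}G\circ\sigma^t-\int G\,d\hat\mu\Big|>\eps\bigg)\le c^{-1}\exp\big(-c|I|\lambda^{-n}\big).
\]
In particular, $\hat\mu$ is ergodic.
\end{lemma}
\begin{proof}
We may assume that $|I|\lambda^{-n}$ is large.
Given $\F_n$, the sums of $G\circ\sigma^t$ over the $n$-tiles inside $I$ are independent and bounded by $C\lambda^n$.
The mean $g_a$ of such a sum depends only on the label $a$, and $\int G\,d\hat\mu=\sum_a r_ag_a/\sum_a r_aL_n(a)$.
The labels spell a legal word, so by \eqref{eq:deviation} the conditional mean of the average over $I$ is within $\eps/2$ of this number.
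The two incomplete tiles are negligible, and Hoeffding's inequality \cite{Hoeffding} gives the bound.
\end{proof}

\subsection{Phases}
From now on, $\vartheta$ is hyperbolic non-Pisot and $\nu$ is the degree of $\lambda$.
Let $V=\Q(\lambda)\otimes_\Q\R$, with norm $|v|=\max_\tau|\tau v|$ taken over all embeddings, and let $\tau_1$ be the identity embedding.
\emph{When $\lambda$ multiplies a vector of $V$, it acts by $\tau\lambda$ in the coordinate $\tau$.}
We write $v=v^u+v^s$ for the splitting $V=V^u\oplus V^s$ into expanded and contracted coordinates.
The prefix-suffix decomposition gives
\begin{equation}\label{eq:holder}
|\lambda^{-n}\ell(w)^u|\le C\quad\text{and}\quad|\ell(w)^s|\le C\qquad\text{for legal $w$ with }|w|\le\lambda^n.
\end{equation}
As $\lambda^{-1}$ contracts $V^u$, the vector $\lambda^{-n}\ell(w)^u$ is uniformly small when $|w|\lambda^{-n}$ is small.
We refer to this as \emph{equicontinuity}.

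The numbers $\ell_a$ generate a lattice $\Lambda\subset V$ with $\lambda\Lambda\subset\Lambda$.
The field norms of its elements are rationals with bounded denominators, so
\begin{equation}\label{eq:norm}
\inf_{0\neq\kappa\in\Lambda}\ \prod_\tau|\tau\kappa|>0.
\end{equation}
Let $\T=V/\Lambda$, and let $\|\cdot\|$ denote the distance to $0$ in $\T$.

Inside the $(i+1)$-tile of $\bx$ at the origin, the $i$-tiles to the left of the one at the origin spell a word $u_i$.
We define the \emph{phase} of level $n$ by
\[
\omega_n(\bx)\coloneqq\sum_{0\le i<n}\lambda^{i-n}\ell(u_i)^u-\sum_{i\ge n}\lambda^{i-n}\ell(u_i)^s\ \in\T.
\]
This adapts the usual geometric realisation of a substitution on a torus; compare \cite{BG,GMRS:rauzy}.
In $\T$ we have
\begin{equation}\label{eq:phase}
\lambda\omega_{n+1}=\omega_n,\qquad\omega_n(\sigma\bx)=\omega_n(\bx)+\lambda^{-n}\ell(x_0)^u.
\end{equation}
The first identity holds because $\ell(u_n)\in\Lambda$.
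The second is clear when $0$ and $1$ lie in the same $n$-tile, since $\sum_{i<n}\lambda^i\ell(u_i)$ is the value of $\ell$ on the part of that tile before the origin.
It then follows for all smaller $n$ from the first.

The next proposition replaces recognisability.
If two typical hierarchies have nearly the same heights at level $n$, then their phases nearly agree, up to a fixed finite group.

\begin{proposition}\label{prop:recognisability}
There are integers $q,n_*\ge1$ such that for each $\delta>0$ there is a $c>0$ with the following property.
For each $n\ge n_*$ and each interval $I$, there is a set $\mathcal T_\delta(n,I)\subset\hat X_\vartheta$ of measure at least $1-c^{-1}\exp(-c|I|\lambda^{-n})$ such that, if $\bx,\by\in\mathcal T_\delta(n,I)$, $z\in\T$ and
\[
\|\omega_n(\sigma^t\bx)-\omega_n(\sigma^t\by)-z\|\le c
\]
for at least $(1-c)|I|$ values of $t\in I$, then $\|qz\|\le\delta$.
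\end{proposition}
\begin{proof}
Choose $R$ with $L_n(a)\le R\lambda^n$ for all $n$ and $a$.
Let $U^s\subset V^s$ be a ball about $0$ that contains every possible value of the second sum in the definition of $\omega_n$, and put
\[
\Gamma_n(\bx)\coloneqq\{\omega_n(\sigma^t\bx)\mid0\le t\le R\lambda^n\}+U^s\ \subset\T.
\]
Some $t$ in this range is the first site of an $n$-tile, so $0\in\Gamma_n(\bx)$.
By \eqref{eq:holder} and \eqref{eq:phase}, for $k\le n$ the set $\Gamma_n(\bx)$ is covered by $O(\lambda^k)$ translates of $\lambda^{-k}U^u+U^s$, where $U^u$ is a fixed ball in $V^u$.
Each translate has volume $o(\lambda^{-k})$, because $\lambda$ has a second expanding conjugate.
Hence there is a $\rho>0$ such that the $\rho$-neighbourhood of $\Gamma_n(\bx)$ has Haar measure at most $1/2$, for all $\bx$ and all large $n$.

Put $\psi_n(\bx,z)=\max\{0,1-\rho^{-1}\operatorname{dist}(z,\Gamma_n(\bx))\}$.
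The functions $z\mapsto\int\psi_n(\bx,z)\,d\hat\mu(\bx)$ are uniformly Lipschitz, equal $1$ at $0$, and have integral at most $1/2$.
They therefore lie in a compact set of non-constant functions.
It follows that there are non-trivial characters $\chi_n$ of $\T$, taken from a fixed finite set, and a $c_0>0$ such that
\[
G_n(\bx)\coloneqq\int_\T\psi_n(\bx,z)\chi_n(z)\,dz\qquad\text{satisfies}\qquad\Big|\int G_n\,d\hat\mu\Big|\ge c_0
\]
for all large $n$.

By van der Waerden's theorem, there is an $i_0$ such that any $i_0$ consecutive large integers contain a $\nu$-term arithmetic progression on which $\chi_n$ is constant.
The powers of $\lambda$ along such a progression form a basis of $\Q(\lambda)$, and every character has the form $z\mapsto\exp(2\pi\mathrm i\operatorname{Tr}(\kappa z))$ with $\kappa\in\Q(\lambda)$.
So the characters
\begin{equation}\label{eq:characters}
z\mapsto\chi_{n-i}(\lambda^iz),\qquad0\le i<i_0,
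\end{equation}
have a finite common kernel for all $n\ge n_*$, say.
Only finitely many systems \eqref{eq:characters} occur.
Let $q$ annihilate all of their kernels.

We next note that the bound of Lemma \ref{lem:lln} holds for $G_n$, with $c$ independent of $n$.
Indeed, truncate the second sum in $\omega_n$ at $i<n+k$.
For large $k$, this changes $G_n$ by a uniformly small amount.
The result agrees with an $(n+k)$-local function, except when the origin is within $R\lambda^n$ of the right end of its $(n+k)$-tile, and this is an $(n+k)$-local event of probability $O(\lambda^{-k})$.
We apply the lemma to that function and that event.

Given $\eps>0$, we take $c$ small in terms of $\eps$.
Let $\mathcal T$ be the set of hierarchies for which the average of $G_{n-i}\circ\sigma^t$ over $t\in I$ is within $\eps$ of its integral for all $0\le i<i_0$.
If $|I|<\lambda^n/c$, we take $\mathcal T$ to be empty instead.
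In both cases, $\mathcal T$ has the required measure.

Suppose that $\bx,\by\in\mathcal T$ and $z$ satisfy the hypothesis, and fix $n'=n-i$ with $0\le i<i_0$.
Apart from at most $c|I|$ exceptional $t\in I$, the difference $\omega_{n'}(\sigma^t\bx)-\omega_{n'}(\sigma^t\by)$ is within $\eps$ of $\lambda^iz$.
If it is further than $2\eps$ from $\lambda^iz$ somewhere in a window $[t,t+R\lambda^{n'}]\subset I$, then by equicontinuity the proportion of exceptional points in that window is bounded below in terms of $\eps$.
As $c$ is small, it follows that $\Gamma_{n'}(\sigma^t\bx)$ and $\Gamma_{n'}(\sigma^t\by)+\lambda^iz$ are within Hausdorff distance $2\eps$ for all but $\eps|I|$ values of $t\in I$.
For these $t$,
\[
G_{n'}(\sigma^t\bx)=\chi_{n'}(\lambda^iz)\,G_{n'}(\sigma^t\by)+O(\eps).
\]
Averaging over $I$ gives $c_0|1-\chi_{n'}(\lambda^iz)|=O(\eps)$.
If $\eps$ is small enough, then $z$ is so close to the common kernel of \eqref{eq:characters} that $\|qz\|\le\delta$.
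We take $\mathcal T_\delta(n,I)=\mathcal T$.
\end{proof}

\section{Rigidity in the Hamming metric}\label{SEC:hamming}

The proof of Theorem \ref{thm:hamming} follows a pair of hierarchies downwards through the levels.
Wherever their phases are misaligned, Proposition \ref{prop:recognisability} forces the difference of their heights to spread out.
By \eqref{eq:norm}, few of the resulting values can stay aligned for long, so each misalignment tends to produce more.
We first show abstractly that such a process survives with probability bounded below.

\subsection{A survival lemma}
Let $\G_J\subset\G_{J-1}\subset\cdots$ be $\sigma$-algebras on a probability space, so that time runs from large indices to small ones.
Let $E_j\in\G_j$ be events.
We call $j$ \emph{active} if $E_j$ occurs, and we write $\#(u,v]$ for the number of active indices in $(u,v]$.

\begin{lemma}\label{lem:survival}
Let $A\ge2$ be an integer and let $0<\theta<1$.
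Suppose that
\begin{equation}\label{eq:key}
\PP\big(\#(j-d,j]\ge k\text{ and }\#(j-Ad,j-d]\le b\ \big|\ \G_j\big)\le j^{Ab}\theta^k
\end{equation}
for all integers $j_1\le j\le J$, $1\le d\le j/(2A)$ and $k,b\ge0$.
Then, with $p_0=(1-\theta)/8$,
\[
p_0\,\PP\big(\#(8j_1,J]>0\big)\le\PP\big(\#(j_1,8j_1]>0\big)+o(1)\qquad\text{as }j_1\to\infty,
\]
where the error term depends only on $A$, $\theta$ and $j_1$.
\end{lemma}
\begin{proof}
We assume that $j_1$ is large and $J>8j_1$.

\emph{Step 1: an active index starts a long chain.}
Condition on $\G_j$ and suppose that $j\ge j_1$ is active.
Consider the windows $W_i=(j-A^{i+1},j-A^i]$ with $1\le A^i\le j/(2A)$, and call a window \emph{occupied} if it contains an active index.
By \eqref{eq:key} with $k=1$ and $b=0$, each window is occupied with probability at least $1-\theta$.
So, with probability at least $(1-\theta)/2$, at least $k_0=(1-\theta)i_0/2$ of $W_0,\dots,W_{i_0-1}$ are occupied.
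By \eqref{eq:key} again, the probability that this happens and that $W_i$ is the first unoccupied window with $i\ge i_0$ is at most $\theta^{k_0+i-i_0}$.
Fix $i_0$ so large that these bounds sum to at most $(1-\theta)/4$.
Then, with probability at least $2p_0$, all the windows with $i\ge i_0$ are occupied.

\emph{Step 2: chains branch.}
We claim that there is an integer $L$ such that, if $j$ is active, $A^{Le}\le\sqrt j$ and $j-A^{Le}\ge j_1$, then
\[
\PP\big(\#(j-A^{Le},j]\ge2^e\mid\G_j\big)\ge p_0.
\]
This is trivial for $e=0$.
To pass from $e$ to $e+1$, consider every second $i$ in the range $Le+i_0\le i\le L(e+1)-2$.
Call $i$ a success if $W_i$ is unoccupied, or if its largest active index $j'$ satisfies $\#(j'-A^{Le},j']\ge2^e$.
This last interval lies in $W_i\cup W_{i+1}$, so the outcome is decided before $W_{i+2}$ begins.
By induction, each $i$ is a success with probability at least $p_0$, given the earlier outcomes.
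If $L$ is large in terms of $i_0$ and $p_0$, there are at least two successes with probability at least $1-p_0$.
Together with Step 1, this proves the claim.

Thus there is a $\gamma>0$ such that, if $j\ge2j_1$ is active and $1\le t\le\sqrt j$, then
\begin{equation}\label{eq:growth}
\PP\big(\#(j-t,j]\ge t^\gamma/2\mid\G_j\big)\ge p_0.
\end{equation}

\emph{Step 3: two unlikely events.}
Let $8j_1\le S\le J$ and $t=\lceil S^{1/4}\rceil$.
Scan $(S/4,S]$ downwards.
At each active index $j$ that is not in an earlier trial, start a \emph{trial} occupying $(j-t,j]$.
The trial fails if it contains fewer than $t^\gamma/2$ active indices.
Put $c_1=1/(10\log A)$.
We call $S$ \emph{exceptional} if either
\begin{enumerate}[(i),leftmargin=25pt]
\item $\#(j-d,j]\ge\big(1+\#(j-Ad,j-d]\big)\log^2S$ for some $j\in(S/2,S]$ and $1\le d\le j/(2A)$, or
\item there are at least $c_1\log S$ trials, and all of them fail.
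\end{enumerate}
By \eqref{eq:key}, event (i) has probability at most $S^2\sum_{b\ge0}S^{Ab}\theta^{(b+1)\log^2S}\le1/S$.
By \eqref{eq:growth}, event (ii) has probability at most $(1-p_0)^{c_1\log S}$.

Write $N(S)=\#(S/2,S]$.
We claim that if $S$ is not exceptional and both $N(S/2)$ and $N(S/4)$ are at most $\log^3S$, then $N(S)\le\log^3S$.

To see this, cover $(S/2,S]$ by at most $3A$ consecutive intervals $(j-d,j]$, with $j\in(S/2,S]$ and $d=\lfloor S/(4A)\rfloor$.
Applying the negation of (i) to each, starting with the lowest, gives $\#(S/8,S]\le(\log S)^{C}$ with $C$ depending only on $A$.
Hence every trial fails, and so there are fewer than $c_1\log S$ trials.
If $N(S)>\log^3S$, then some trial, starting at an index $j\in(S/2,S]$, contains at least $\log^2S$ active indices.
Since (i) does not occur, each window $(j-A^{i+1}t,j-A^it]$ with $t\le A^it\le\sqrt S$ is then occupied.
A trial meets at most two of these windows, so there are at least $\log S/(8\log A)-1>c_1\log S$ trials.
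This contradiction proves the claim.

\emph{Step 4: conclusion.}
Choose $S_0\in[4j_1,8j_1)$ such that $J/S_0$ is a power of two.
By Step 3, the probability that one of $2S_0,4S_0,\dots,J$ is exceptional is $o(1)$.
If none is exceptional and $\#(j_1,8j_1]=0$, then by induction $N(S)\le\log^3S$ for all of these $S$, and $N(S_0)=0$.

On the other hand, suppose that $(8j_1,J]$ contains an active index, and let $j$ be the largest one.
By \eqref{eq:growth}, with conditional probability at least $p_0$ we have $\#(j-\sqrt j,j]\ge j^{\gamma/2}/2$.
This is incompatible with those bounds on $N(S)$, and the lemma follows.
\end{proof}

\subsection{Comparing two hierarchies}
Fix $\delta>0$ such that every non-zero element of $\Lambda$ has norm greater than $4\delta(1+\lambda)$. Then for $v\in V$,
\begin{equation}\label{eq:expansive}
|v|\le4\delta\ \text{ and }\ \|\lambda v\|\le4\delta\quad\Longrightarrow\quad|\lambda v|\le4\delta.
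\end{equation}
Let $q$ and $c$ be given by Proposition \ref{prop:recognisability}.
For two hierarchies $\bx,\by$ and $t,t'\ge0$, put
\begin{gather*}
D(t)=\ell(x_{[0,t)})-\ell(y_{[0,t)}),\qquad\Delta_n(t,t')=\lambda^{-n}\big(D(t)-D(t')\big)^u,\\
z_n(t)=\omega_n(\sigma^t\bx)-\omega_n(\sigma^t\by).
\end{gather*}
By \eqref{eq:phase}, we have $z_n(t)-z_n(t')=\Delta_n(t,t')$ in $\T$.
All estimates below are uniform in $\bx$ and $\by$.

We group the levels using the sequence $n_j=\lfloor j\log j\rfloor$, whose gaps are asymptotic to $\log j$.
Let $\I_j$ be the partition of $\Z$ into dyadic intervals whose length is the largest power of two not exceeding $\lambda^{n_j}$.
Let $I_j(t)$ be the member containing $t$.
By \eqref{eq:holder}, there is a $C_1\ge4\delta$ such that $|\Delta_{n_j}(t,t')|\le C_1$ whenever $I_j(t)=I_j(t')$.
We write $t\sim_jt'$ for any pair that satisfies this inequality.
As the gaps tend to infinity,
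\begin{equation}\label{eq:close}
t\sim_jt'\quad\Longrightarrow\quad\sup_{n\ge n_{j+1}}\|z_n(t)-z_n(t')\|=o(1)\quad\text{as }j\to\infty.
\end{equation}

Put $Q_0=\nu+2$ and $Q=2Q_0$. The following is a Liouville-type estimate.

\begin{lemma}\label{lem:liouville}
There is a $\gamma_0>0$ such that the following holds for all large $j$ and $1\le d\le\gamma_0j$.
If $I_j(t)=I_j(t')$ and $\|qz_n(t)-qz_n(t')\|\le4\delta$ for all $n\in[n_{j-Q_0d},n_{j-d}]$, then
\[
|q\Delta_{n_{j-Q_0d}}(t,t')|\le4\delta.
\]
In particular, $t\sim_{j-Q_0d}t'$.
\end{lemma}
\begin{proof}
Put $d_1=n_j-n_{j-d}$ and $d_2=n_{j-d}-n_{j-Q_0d}$.
For small $\gamma_0$ and large $j$, we have $d_2\ge\nu d_1$ and $d_1+d_2\le\delta_0n_j$.
Let $v=q\Delta_{n_{j-d}}(t,t')$, so that $|v|\le C\lambda^{d_1}$.
The subwords of $x$ and $y$ between $t$ and $t'$ have equal length, so \eqref{eq:deviation} gives
\[
|\tau_1v|\le C\lambda^{d_1-\delta_0n_j}\le C\lambda^{-d_2}.
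\]
By hypothesis, $\|\lambda^iv\|\le4\delta$ for $0\le i\le d_2$.
Write $v=\kappa+e$ with $\kappa\in\Lambda$ and $|e|\le4\delta$.
Then $|\lambda^{d_2}e|\le4\delta$ by \eqref{eq:expansive}, and so $|\tau_1\kappa|\le C\lambda^{-d_2}$.
It follows that
\[
\prod_\tau|\tau\kappa|\le C\lambda^{(\nu-1)d_1-d_2}\le C\lambda^{-d_1}.
\]
For large $j$, \eqref{eq:norm} forces $\kappa=0$. Thus $|\lambda^{d_2}v|\le4\delta$.
\end{proof}

\begin{definition}
An interval $I\in\I_j$ is \emph{typical} if $\bx,\by\in\mathcal T_\delta(n,I)$ for all $n\in[n_{j-Q},n_{j-1}]$.
It is \emph{aligned} if it contains a point $t$, called a \emph{witness}, with $\|qz_n(t)\|\le\delta$ for all $n\in[n_{j-Q},n_{j-1}]$.
\end{definition}

\begin{lemma}\label{lem:run}
If $j$ is large and $I_i(t)$ is aligned for $j-3\le i\le j$, then $\|qz_n(t)\|\le2\delta$ for all $n\in[n_{j-2},n_{j-1}]$.
\end{lemma}
\begin{proof}
Let $t_i$ be a witness for $I_i(t)$.
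Lemma \ref{lem:liouville} with $d=2$ gives $t_i\sim_{i-Q}t_{i-1}$ for $j-2\le i\le j$.
Also $t_{j-3}\sim_{j-3}t$.
By \eqref{eq:close}, $z_n(t)$ is within $o(1)$ of $z_n(t_j)$ for all $n\ge n_{j-2}$.
\end{proof}

Now fix $J$, and choose $t$ uniformly from a finite union $\Omega\subset[0,\infty)$ of intervals of $\I_J$.
Let $\G_j$ be generated by $\I_j$.
We declare $j$ to be active at $t$ if $I_j(t)$ is not aligned, or if some $I_i(t)$ with $j\le i\le J$ is not typical.

\begin{lemma}\label{lem:key}
There are $A$ and $\theta$, depending only on $\vartheta$, such that \eqref{eq:key} holds whenever $j_1$ is sufficiently large.
\end{lemma}
\begin{proof}
Take $\theta=(1-c)^{1/(Q+1)}$ and a large integer $A\ge\max\{Q^2,1/\gamma_0\}$.
Fix $I\in\I_j$, and let $E\subset I$ be the event in \eqref{eq:key}.
We may assume that $k\le d$, since otherwise $E$ is empty, and then that $b<d$, since otherwise the bound exceeds $1$.
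An atypical interval makes all smaller indices active.
So $I_i(t)$ is typical for all $t\in E$ and $j-d<i\le j$.

We first divide $E$ into classes on which $D$ is nearly constant.
Put $d'=d+Q$ and split $[n_{j-Q_0d'},n_{j-d'}]$ into blocks $[n_{i-2},n_{i-1}]$.
The indices $i-3,\dots,i$ associated with each block lie in $(j-Ad,j-d]$.
By Lemma \ref{lem:run}, each $t\in E$ has $\|qz_n(t)\|\le2\delta$ throughout all but at most $4b$ blocks.
Fix a finite partition of $\T$ into cells of diameter at most $\delta$.
Classify the points $t\in E$ by their set of remaining blocks, and by the cell of $qz_n(t)$ for each $n$ in those blocks.
A block has $O(\log j)$ levels, so there are at most $j^{Ab}$ classes if $A$ is large.

Let $E'$ be a class and fix $t_0\in E'$.
It suffices to show that $|E'|\le\theta^k|I|$.
By Lemma \ref{lem:liouville}, every $t\in E'$ satisfies $t\sim_{j-Q_0d'}t_0$.
Let $U_i$ be the union of the intervals of $\I_i$ that meet $E'$.

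Suppose that $i\in(j-d,j]$ is active at $t_0$.
Then $I_i(t_0)$ is not aligned, so $\|qz_n(t_0)\|>\delta$ for some $n\in[n_{i-Q},n_{i-1}]$.
Every interval of $\I_i$ in $U_i$ is typical.
By Proposition \ref{prop:recognisability} with $z=z_n(t_0)$, we have $\|z_n(t)-z_n(t_0)\|>c$ on a proportion at least $c$ of each of them.
However, \eqref{eq:close} shows that $\|z_n(t)-z_n(t_0)\|=o(1)$ on $U_{i-Q-1}$.
Hence
\[
|U_{i-Q-1}|\le(1-c)|U_i|.
\]
There are at least $k/(Q+1)$ such indices $i$ at mutual distance at least $Q+1$.
Multiplying the corresponding inequalities gives $|E'|\le\theta^k|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hamming}]
Let $\eta_1=p_0\eta/10$.
Choose $j_1$ so large that the preceding lemmas apply, that the error term in Lemma \ref{lem:survival} is less than $\eta_1$, and that for each $t$ the complements of the sets
\[
\mathcal T_\delta(n,I_j(t)),\qquad j\ge j_1,\quad n\in[n_{j-Q},n_{j-1}],
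\]
have total measure less than $\eta\eta_1/2$.
This is possible because $|I_j(t)|\lambda^{-n_{j-1}}$ grows like a power of $j$.

Put $m=n_{8j_1}$.
The vectors $(D(t)-D(t'))^s$ are uniformly bounded by \eqref{eq:holder}.
So by \eqref{eq:norm} there is a $\delta_1\in(0,\delta)$ such that
\begin{equation}\label{eq:exact}
|\Delta_m(t,t')|\le2\delta_1\quad\Longrightarrow\quad D(t)=D(t').
\end{equation}
Choose $j_2\ge8j_1$ such that the complement of $\mathcal T_{\delta_1}(m,I_{j_2}(t))$ has measure less than $\eta\eta_1/2$.

Call $t$ \emph{regular} for $\bx$ if $\bx$ belongs to this last set and to all of the sets displayed above.
Let $\mathcal W_N$ consist of the words $x_{[0,N)}$ of those hierarchies that have at most $\eta_1N$ irregular points in $[0,N)$.
Markov's inequality gives $\mu(\mathcal W_N)>1-\eta$.
Set $\eps=\eta_1\lambda^{-n_{j_2}}$.

Let $\bx,\by$ be two such hierarchies whose words differ in at most $\eps N$ places.
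Let $J$ be the largest index such that the intervals of $\I_{J+1}$ have length at most $N$.
The union $\Omega$ of the intervals of $\I_J$ inside $[0,N)$ has size $N-o(N)$.
Outside a proportion $4\eta_1$ of $\Omega$, the point $t$ is regular for both hierarchies and $x=y$ on $I_{j_2}(t)$.
For such $t$, every $z_n$ is constant on $I_{j_2}(t)$.
Proposition \ref{prop:recognisability} then shows that no index in $(j_1,8j_1]$ is active at $t$, and that $\|qz_m(t)\|\le\delta_1$.

By Lemmas \ref{lem:survival} and \ref{lem:key}, the proportion of $\Omega$ with an active index in $(8j_1,J]$ is at most $5\eta_1/p_0=\eta/2$.
Using Lemma \ref{lem:run}, we find at least $(1-\eta)N$ points $t\in[0,N)$ with
\[
\|qz_m(t)\|\le\delta_1\qquad\text{and}\qquad\|qz_n(t)\|\le2\delta\ \text{ for all }m\le n\le n_{J-1}.
\]
Any two of them, $t$ and $t'$, lie in the same interval of $\I_{J+2}$.
Lemma \ref{lem:liouville} with $j=J+2$ and $d=3$ gives $|q\Delta_n(t,t')|\le4\delta$ for $n=n_{J+2-3Q_0}$.
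By \eqref{eq:expansive}, this bound persists as $n$ decreases to $m$.
Therefore $|q\Delta_m(t,t')|=\|q\Delta_m(t,t')\|\le2\delta_1$, and $D(t)=D(t')$ by \eqref{eq:exact}.
\end{proof}

\section{Measurable factor maps}\label{SEC:factors}

We now prove Theorem \ref{thm:main}.
We regard $\varphi$ as a map on $Z=\hat X_{\vartheta'}\times B$, whose measure we denote by $\mathsf m$.
In this section, tiles are those of $\vartheta'$, and the filling of a tile includes the Bernoulli symbols on its sites.
Fillings remain conditionally independent, and local functions remain dense.

Let $(m,n)$ run through a sequence of pairs with
\[
m,n\to\infty,\qquad(\lambda')^m/\lambda^n\to\xi\in(0,\infty).
\]
The notation $o_P$ refers to convergence in probability along this sequence.
For $\zeta\in Z$ and an interval $I$, put
\[
H(\zeta,I)\coloneqq\lambda^{-n}\ell\big(\varphi(\zeta)_I\big)^u.
\]
For a pair $\zeta,\zeta'$, let $D\colon\Z\to\Lambda$ satisfy $D(0)=0$ and $D(t+1)-D(t)=\ell(\varphi(\zeta)_t)-\ell(\varphi(\zeta')_t)$.

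\begin{lemma}\label{lem:coupling}
Fix $j\in\Z$ and $K>0$.
For each $(m,n)$, let $\zeta,\zeta'$ be coupled random points, each with law $\mathsf m$.
Let $I\subset[-K\lambda^n,K\lambda^n]$ be a random interval, possibly empty, that is covered by $(m+j)$-tiles having the same positions, labels and fillings in $\zeta$ and $\zeta'$.
Then, outside $o_P(\lambda^n)$ sites of $I$, the sequences $\varphi(\zeta)$ and $\varphi(\zeta')$ agree and $D$ takes a single value.
Moreover, the oscillation of $\lambda^{-n}D^u$ on $I$ is $o_P(1)$.
\end{lemma}
\begin{proof}
The letter $\varphi(\zeta)_0$ agrees with an $(m+j)$-local function outside a set of measure $o(1)$.
By stationarity, the two sequences differ at $o_P(\lambda^n)$ sites of $I$.

Given a small $\rho>0$, cover $[-K\lambda^n,K\lambda^n]$ by $O(1/\rho)$ fixed windows of length $N\sim\rho\lambda^n$, with consecutive windows overlapping by half.
Apply Theorem \ref{thm:hamming} with $\eta=\rho^2$.
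With probability $1-O(\rho)-o(1)$, on each window inside $I$ the function $D$ is constant outside a proportion $\rho^2$ of the sites.
The constants agree because of the overlaps, so $D$ is constant outside $O(\rho\lambda^n)$ sites of $I$.
As $\rho$ is arbitrary, the assertion about $D$ follows.
The last assertion then follows from equicontinuity.
\end{proof}

The next lemma says that the height gained by $\varphi(\zeta)$ across a large tile of $\zeta$ depends only on the label of that tile.

\begin{lemma}\label{lem:increments}
After passing to a subsequence, there are row vectors $\beta_j=(\beta_j(a))_a$ with entries in $V^u$, for $j\in\Z$, with the following property.
For fixed $j$ and $K$, every $(m+j)$-tile $I$ that meets $[-K\lambda^n,K\lambda^n]$ satisfies
\[
H(\zeta,I)=\beta_j(a)+o_P(1),
\]
where $a$ is its label.
Furthermore, $\beta_{j+1}=\beta_jM'$ and $\tau_1\beta_j=\xi(\lambda')^j\ell'$.
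\end{lemma}
\begin{proof}
Let $I$ be the $(m+j)$-tile of $\zeta$ at the origin.
Let $\zeta'$ be obtained by refilling $I$ independently, so that $\zeta'$ also has law $\mathsf m$.
Given $\eta<1/4$, take $\eps<1/4$ as in Theorem \ref{thm:hamming}.
Choose $K'$ so large that $I$ occupies less than a proportion $\eps/2$ of the window $[-K'\lambda^n,K'\lambda^n]$.

Lemma \ref{lem:coupling} applies to the parts of this window on either side of $I$, so $D$ has a prevailing value on each side.
With probability at least $1-2\eta-o(1)$, Theorem \ref{thm:hamming} applies to the whole window and shows that these two values are equal.
Since $\eta$ is arbitrary, the oscillation bound gives
\[
H(\zeta,I)=H(\zeta',I)+o_P(1).
\]

Now draw $\zeta''$ afresh from $\mathsf m$, conditioned to share the label, position and filling of $I$ with $\zeta'$.
By Lemma \ref{lem:coupling}, $H(\zeta',I)=H(\zeta'',I)+o_P(1)$.
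Given the label and position of $I$, the variables $H(\zeta,I)$ and $H(\zeta'',I)$ are independent, and by stationarity they have a common law that depends only on the label.
Their difference is $o_P(1)$, so this law concentrates near a point.
These points are bounded by \eqref{eq:holder}, and a diagonal argument gives limits $\beta_j(a)$ for all $j$ and $a$.

Stationarity extends the estimate to the boundedly many tiles that meet $[-K\lambda^n,K\lambda^n]$.
Additivity of $H$ gives $\beta_{j+1}=\beta_jM'$.
Finally, $\tau_1H(\zeta,I)=\lambda^{-n}|I|+o(1)$ by \eqref{eq:deviation}, which gives the formula for $\tau_1\beta_j$.
\end{proof}

Fix a word $w$, with first letter $a$, such that $wa$ is $\vartheta'$-legal, and write $\beta_j(w)=\beta_j\Phi(w)$.
The following is modelled on Host's return word criterion for eigenvalues \cite{Host}.

\begin{lemma}\label{lem:return}
We have $\|q\beta_j(w)\|\to0$ as $j\to\infty$.
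\end{lemma}
\begin{proof}
Let $\delta'>0$ and let $j$ be large.
Let $I$ be the $(m+j)$-tile of $\zeta$ at the origin, let $t_0$ be its first site, and let $I^-$ be the preceding tile.
Let $E$ be the event that the $(m+j)$-tiles starting from $I$ spell $wa$.
Its probability is bounded below independently of $m$ and $j$.
Put $L=|(\vartheta')^{m+j}(w)|$.
On $E$, both $I$ and $I+L$ are tiles labelled $a$, and we form $\zeta'$ by exchanging their fillings.
Off $E$, we put $\zeta'=\zeta$.
Then $\zeta'$ has law $\mathsf m$.

Choose random $\vartheta$-hierarchies $\bx$ and $\bx'$, each with law $\hat\mu$, whose sequences are $\varphi(\zeta)$ and $\varphi(\zeta')$.
On $E$, the point $\zeta'$ shares the filled tile $I^-$ with $\zeta$, and shares the filled tile $I$ with $\sigma^L\zeta$.
By Lemma \ref{lem:coupling} and \eqref{eq:phase}, on $E$ the functions
\[
\omega_n(\sigma^t\bx')-\omega_n(\sigma^t\bx)\quad(t\in I^-\cup\{t_0\}),\qquad\omega_n(\sigma^t\bx')-\omega_n(\sigma^{t+L}\bx)\quad(t\in I)
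\]
have oscillation $o_P(1)$.

Partition $\Z$ into fixed intervals whose length is about a third of that of the shortest $(m+j)$-tile.
Each of $I^-$ and $I$ contains one of these intervals.
The number of intervals $I'$ that can meet $I^-\cup I$ is bounded independently of $m$ and $j$, and $|I'|\lambda^{-n}$ is comparable to $(\lambda')^j$.
So for large $j$, with probability as close to $1$ as we like, $\bx$, $\bx'$ and $\sigma^L\bx$ lie in $\mathcal T_{\delta'}(n,I')$ for all of them.

By Proposition \ref{prop:recognisability}, applied with $z$ equal to the value of each displayed function at $t_0$, we therefore have
\[
\|q\omega_n(\sigma^{t_0+L}\bx)-q\omega_n(\sigma^{t_0}\bx)\|\le2\delta'
\]
on a subset of $E$ whose probability stays bounded below.
On $E$, the difference of these two phases is $H(\zeta,[t_0,t_0+L))=\beta_j(w)+o_P(1)$.
Hence $\|q\beta_j(w)\|\le2\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
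(a) By Lemma \ref{lem:return}, we can write $q\beta_j(w)=\kappa_j+o(1)$ as $j\to\infty$, with $\kappa_j\in\Lambda$.
Let $P$ be the characteristic polynomial of $M'$, and let $\mathsf S$ be the shift on sequences indexed by $j$.
The operator $P(\mathsf S)$ annihilates $(\beta_j(w))_j$.
Since $\Lambda$ is discrete, $(P(\mathsf S)\kappa)_j=0$ for all large $j$.

Write $P(X)=(X-\lambda')P_1(X)$, so that $P_1(\lambda')\neq0$.
Regarded as real numbers, the $\kappa_j$ lie in $\Q(\lambda)$ and satisfy $\kappa_j=q\xi\ell'(w)(\lambda')^j+o(1)$.
The sequence $P_1(\mathsf S)\kappa$ is eventually geometric with ratio $\lambda'$, so for large $j$,
\[
(P_1(\mathsf S)\kappa)_j=q\,\xi\,\ell'(w)P_1(\lambda')(\lambda')^j.
\]
It follows that $\xi$ lies in the countable field $\Q(\lambda,\lambda')$.
If $\log\lambda'/\log\lambda$ were irrational, then every $\xi>0$ would arise from some sequence $(m,n)$.
So this ratio is rational.

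(b) Replacing $\vartheta$ and $\vartheta'$ by powers changes neither the frequency measures nor the height functions, and it preserves our hypotheses.
We may therefore assume that $\lambda=\lambda'$.
Take $m=n$ along an arbitrary subsequence, so that $\xi=1$.
By \eqref{eq:holder}, the vectors $\lambda^{-j}\beta_j$ are bounded over $j\in\Z$.

The elements $e_j=\kappa_j-q\lambda^j\ell'(w)$ of $\Q(\lambda)$ eventually satisfy the recurrence given by $P$, which is now the minimal polynomial of $\lambda$.
They are $o(\lambda^j)$ in every embedding.
For each $f\in\Q(\lambda)$, the rational sequence $\operatorname{Tr}(fe_j)$ is thus eventually of the form $\operatorname{Tr}(f'\lambda^j)$ with $f'\in\Q(\lambda)$, and its growth rate forces $f'=0$.
So $e_j=0$ for large $j$.

Put $\gamma_j=\beta_j-(\lambda^j\ell')^u$.
Then $\gamma_{j+1}=\gamma_jM'$, and we have just shown that $\gamma_j\Phi(w)\to0$ as $j\to\infty$.
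By irreducibility, the vectors $(M')^i\Phi(w)$ with $0\le i<\nu$ form a basis, so $\gamma_j\to0$ as $j\to\infty$.
We also have $\gamma_j\to0$ as $j\to-\infty$, because $\lambda^{-j}\gamma_j$ is bounded and has entries in $V^u$.
An orbit of an invertible linear map that tends to zero in both directions is zero.
Hence $\beta_j=(\lambda^j\ell')^u$ for all $j$.

Let $y$ be the $\vartheta'$-sequence of $\zeta$.
An $(n+j)$-tile $I$ with label $a$ has $\ell'(y_I)=\lambda^{n+j}\ell'_a$.
By Lemma \ref{lem:increments}, the function
\[
t\mapsto\lambda^{-n}\big(\ell(\varphi(\zeta)_{[0,t)})-\ell'(y_{[0,t)})\big)^u
\]
therefore changes by $o_P(1)$ across each $(n+j)$-tile in $[0,\lambda^n]$.
Letting $j\to-\infty$ and using equicontinuity, we see that its maximum norm on $[0,\lambda^n]$ is $o_P(1)$.
Every subsequence has a further subsequence along which this holds, so it holds as $n\to\infty$.
Taking the coordinate $\tau$ and $n=\lceil\log_\lambda N\rceil$ gives (b).
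\end{proof}

\section{Classification and examples}\label{SEC:examples}

\subsection{Recovering the frequency measure}
The \emph{broken line} of a word $u$ is the path in $\R^\A$ whose successive steps are the unit vectors $e_{u_0},e_{u_1},\dots$.
For the matrices of Theorem \ref{thm:classification}, the labels of large tiles can be read from a rough picture of this path.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Only the implication from (a) to (c) needs proof.
The matrix $M=M_0+k\,\mathrm{Id}$ has irreducible characteristic polynomial, and $\|M^{-1}\|\le1/(k-s)<1$ for the $\ell^1$-norm.
So $\vartheta$ is hyperbolic non-Pisot, $V=V^u$, and $\ell$ identifies the action of $M$ on $\R^\A$ with that of $\lambda$ on $V$.
Let $\bx$ and $\by$ be random hierarchies, with laws $\hat\mu$ and $\hat\mu'$, over $x=\varphi(y,b)$ and $y$.
By Theorem \ref{thm:main}(b), together with \eqref{eq:deviation} for the coordinate $\tau_1$, for each fixed $K$ we have
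\begin{equation}\label{eq:lines}
\max_{0\le t\le K\lambda^n}\big|M^{-n}\Phi(x_{[0,t)})-M^{-n}\Phi(y_{[0,t)})\big|\to0\quad\text{in probability}.
\end{equation}

The broken line of any word with letter counts $Me_a$ is within Hausdorff distance $s$ of the segment $[0,Me_a]$, as one sees by matching points with the same $a$-coordinate.
By induction, the image under $M^{-n}$ of the broken line of an $n$-tile labelled $a$ is within distance
\[
\sum_{i\ge1}\frac{s}{(k-s)^i}=\frac{s}{k-s-1}\le\frac2{17}
\]
of $[0,e_a]$. Here we used $s\ge2$.

Let $u$ be the word spelled by the $n$-tiles of $\bx$ inside $[0,K\lambda^n)$, and let $v$ be the word spelled by the $n$-tiles of $\by$ that meet this interval.
Fix $\rho$ with $4/17<\rho<1/4$.
By \eqref{eq:lines}, with probability tending to $1$, the broken line of $u$ lies within $\rho$ of the translate of the broken line of $v$ by some vector $f\in\R^\A$.

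An edge in direction $e_a$ contains a point whose $a$-coordinate is at distance $1/2$ from $f_a+\Z$.
This point can only be within $\rho$ of a translated edge in the same direction.
So, if $a$ occurs in $u$, then every coordinate of $f$ other than $f_a$ is within $\rho$ of an integer.
For large $K$, two distinct letters occur in $u$, and this holds for all coordinates.
After rounding $f$, both paths lie in the integer grid, and the first is within $2\rho<1/2$ of the second in the maximum norm.
The midpoint of a grid edge is at distance at least $1/2$ from all other edges.
Hence every edge of the first path belongs to the second, which means that $u$ is a subword of $v$.

By \eqref{eq:deviation}, both words have length $K+o(K)$, uniformly in $n$.
The labels of the $n$-tiles inside an $(n+i)$-tile of $\bx$ labelled $a$ are distributed as $\vartheta^i(a)$, and similarly for $\by$.
So the frequencies of a given word $w$ in $u$ and in $v$ converge in probability to $\mu_\vartheta[w]$ and $\mu_{\vartheta'}[w]$ as $K\to\infty$, uniformly in $n$.
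These two numbers must therefore be equal.
\end{proof}

\subsection{A family of Kolmogorov automorphisms}
It remains to verify the K-property in Corollary \ref{cor:family}.
The coprimality condition below is the one used for topological mixing in \cite{KSS,MRST}.
The proof is related to the martingale approach to measurable eigenvalues in \cite{CDHM}.

\begin{lemma}\label{lem:K}
Let $\vartheta$ be defined on $\{a,b\}$, with $|\lambda_2|>1$ and $\gcd\{L_n(a),L_n(b)\}=1$ for all $n$.
If $\vartheta(a)$ contains two words of the form $uabv$ and $ubav$, then $X_\vartheta$ is a K-automorphism.
\end{lemma}
\begin{proof}
The fillings of the $n$-tiles can be generated from an independent i.i.d.\ sequence, by reading the entry at the first site of each tile.
The Pinsker algebra of the product of a system with a Bernoulli shift is that of the first factor \cite[Ch.\ 18]{Glasner}.
So the Pinsker algebra of $\hat X_\vartheta$ is contained in each $\F_n$, and it suffices to show that $\F_\infty=\bigcap_n\F_n$ is trivial.

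Let $G$ be $m$-local and put $G_n=\mathbb E(G\mid\F_n)$ for $m\le n\le\infty$.
For finite $n$, the values of $G_n\circ\sigma^t$ along an $n$-tile form a string of numbers, $\mathbf a_n$ or $\mathbf b_n$, that depends only on the label.
The function $G_{n+1}$ does not distinguish between the realisations $uabv$ and $ubav$.
In the Euclidean norm on strings, this gives
\[
\lambda^{-n}|\mathbf a_n\mathbf b_n-\mathbf b_n\mathbf a_n|^2\le C\|G_n-G_{n+1}\|_2^2.
\]
Let $\mathbf w$ be a concatenation of $R$ such strings.
We can pass from $\mathbf a_n\mathbf w$ to $\mathbf w\mathbf a_n$ by at most $R$ exchanges of $\mathbf a_n\mathbf b_n$ for $\mathbf b_n\mathbf a_n$, and each position is involved in boundedly many of them.
So
\[
|\mathbf a_n\mathbf w-\mathbf w\mathbf a_n|^2\le CR\,|\mathbf a_n\mathbf b_n-\mathbf b_n\mathbf a_n|^2.
\]
Letting $R\to\infty$ along a typical orbit, we obtain
\[
\|G_n\circ\sigma^{L_n(a)}-G_n\|_2^2\le C\|G_n-G_{n+1}\|_2^2,
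\]
and the same holds for $b$.

Conditional expectation on $\F_\infty$ commutes with $\sigma$, so we may replace $G_n$ by $G_\infty$ on the left.
The right side is summable, because $(G_n)$ is a reverse martingale.
The spectral measure of $G_\infty$ is therefore carried by those $\alpha\in\R/\Z$ for which the row vector $\alpha L_n$ tends to $0$ modulo $\Z^2$.
Since $L_{n+1}=L_nM$ and $M$ is expanding, such a sequence is eventually $0$, and coprimality gives $\alpha=0$.
Thus $G_\infty$ is invariant, and hence constant.
Local functions are dense, so $\F_\infty$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
The substitution matrix is
\[
M=\begin{pmatrix}21&1\\1&20\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}+20\,\mathrm{Id},
\]
so Theorem \ref{thm:classification} and Corollary \ref{cor:not-bernoulli} apply.
Its trace is $41$ and its determinant is the prime $419$, which is thus the only possible common prime factor of $L_n(a)$ and $L_n(b)$.
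By the Cayley--Hamilton theorem, $L_n\equiv41^{n-1}(22,21)\not\equiv0$ modulo $419$.
Lemma \ref{lem:K} shows that $T_p$ is a K-automorphism.

The words $bba^{10}b$ and $bba^{11}b$ occur exactly where a $1$-tile labelled $b$ is followed by a $1$-tile labelled $a$, with the first and the second filling respectively.
Their frequencies are positive and in the ratio $p:(1-p)$.
Different values of $p$ therefore give different frequency measures, and Theorem \ref{thm:classification} gives the statement about factors.
Finally, reflection is an isomorphism from $T_p^{-1}$ to $T_{1-p}$.
\end{proof}

\begin{example}
The systems $T_p$ all live on the same topologically mixing subshift.
Being K-automorphisms, they all have countable Lebesgue spectrum and no non-trivial factor of zero entropy.
Choose Bernoulli shifts $B_p$ so that each $T_p\times B_p$ has entropy $\log3$.
These products cannot be told apart by entropy or spectrum.
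By Corollary \ref{cor:family}, none of them is a factor of another.
\end{example}

\begin{thebibliography}{99}

\bibitem{Austin} T.~Austin, Scenery entropy as an invariant of RWRS processes, arXiv:1405.1468.

\bibitem{BG} M.~Barge and J.-M.~Gambaudo, Geometric realization for substitution tilings, \emph{Ergodic Theory Dynam. Systems} \textbf{34} (2014), 457--482.

\bibitem{BK} J.~Byszewski and J.~Konieczny, A density version of Cobham's theorem, arXiv:1710.07261.

\bibitem{CDHM} M.~I.~Cortez, F.~Durand, B.~Host, and A.~Maass, Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems, \emph{J. London Math. Soc.} \textbf{67} (2003), 790--804.

\bibitem{DK} F.~M.~Dekking and M.~Keane, Mixing properties of substitutions, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{42} (1978), 23--33.

\bibitem{DKT} J.-M.~Dumont, T.~Kamae, and S.~Takahashi, Minimal cocycles with the scaling property and substitutions, \emph{Israel J. Math.} \textbf{95} (1996), 393--410.

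\bibitem{DT} J.-M.~Dumont and A.~Thomas, Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions, \emph{Theoret. Comput. Sci.} \textbf{65} (1989), 153--169.

\bibitem{Durand} F.~Durand, Cobham--Semenov theorem and $\mathbb N^d$-subshifts, \emph{Theoret. Comput. Sci.} \textbf{391} (2008), 20--38.

\bibitem{Glasner} E.~Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.

\bibitem{GL} C.~Godr\`eche and J.~M.~Luck, Quasiperiodicity and randomness in tilings of the plane, \emph{J. Stat. Phys.} \textbf{55} (1989), 1--28.

\bibitem{GM} P.~Gohlke and A.~Mitchell, A classification of intrinsic ergodicity for recognisable random substitution systems, arXiv:2411.06201.

\bibitem{GMRS:entropy} P.~Gohlke, A.~Mitchell, D.~Rust, and T.~Samuel, Measure theoretic entropy of random substitution subshifts, \emph{Ann. Henri Poincar\'e} \textbf{24} (2023), 277--323.

\bibitem{GMRS:rauzy} P.~Gohlke, A.~Mitchell, D.~Rust, and T.~Samuel, Rauzy fractals of random substitutions, arXiv:2401.06732.

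\bibitem{GS} P.~Gohlke and T.~Spindeler, Ergodic frequency measures for random substitutions, \emph{Studia Math.} \textbf{255} (2020), 265--301.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Host} B.~Host, Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable, \emph{Ergodic Theory Dynam. Systems} \textbf{6} (1986), 529--540.

\bibitem{Kalikow} S.~A.~Kalikow, $T,T^{-1}$ transformation is not loosely Bernoulli, \emph{Ann. of Math.} \textbf{115} (1982), 393--409.

\bibitem{KSS} R.~Kenyon, L.~Sadun, and B.~Solomyak, Topological mixing for substitutions on two letters, \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005), 1919--1934.

\bibitem{MRST} E.~D.~Miro, D.~Rust, L.~Sadun, and G.~Tadeo, Topological mixing of random substitutions, arXiv:2103.02361.

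\bibitem{O:iso} D.~S.~Ornstein, Bernoulli shifts with the same entropy are isomorphic, \emph{Adv. Math.} \textbf{4} (1970), 337--352.

\bibitem{O:K} D.~S.~Ornstein, An example of a Kolmogorov automorphism that is not a Bernoulli shift, \emph{Adv. Math.} \textbf{10} (1973), 49--62.

\bibitem{OS} D.~S.~Ornstein and P.~C.~Shields, An uncountable family of $K$-automorphisms, \emph{Adv. Math.} \textbf{10} (1973), 63--88.

\bibitem{Ratner} M.~Ratner, Rigidity of horocycle flows, \emph{Ann. of Math.} \textbf{115} (1982), 597--614.

\bibitem{RS} D.~Rust and T.~Spindeler, Dynamical systems arising from random substitutions, \emph{Indag. Math.} \textbf{29} (2018), 1131--1155.

\end{thebibliography}

\end{document}
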